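\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,parskip,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\simp}{\sim_{\Prob}}

\begin{document}
\title{\textbf{The height of sparse random acyclic digraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A(n,m)$ be uniformly distributed over the acyclic digraphs with $n$ labelled vertices and $m$ arcs. McKay showed that, when the number of arcs is unrestricted, the longest directed path has length about $0.764n$. We find its length for every $m=o(n^2)$ with $m/n$ bounded away from zero. There is a phase transition at $m=n+O(n^{2/3})$. Below this window the length is logarithmic in the distance to the window. Inside it, the length has order $n^{1/3}$, and its limit law is a functional of a conditioned Brownian motion with parabolic drift. For $m\sim dn$ with $d>1$ it is asymptotic to an explicit Airy constant times $n^{2/3}$. We also determine the size of the transitive closure in the supercritical phase.
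\end{abstract}

\section{Introduction}
The \emph{height} $H$ of an acyclic digraph is the number of vertices on a longest directed path. Equivalently, it is the number of rounds needed to delete the digraph if each round removes all current sources. The basic result on the height of a typical acyclic digraph is due to McKay \cite{McKay}.

\begin{prop}
The height of a uniformly chosen acyclic digraph on $[n]$ is asymptotically normal. Its mean and variance are asymptotically linear in $n$, and the mean is $(0.764\ldots+o(1))n$.
\end{prop}

Such a digraph has about $n^2/4$ arcs, and its structure is now well understood; see for example \cite{SchmidSly}. Sparse digraphs are the ones that usually occur as Bayesian networks or task graphs, and there are two natural models for them. Let $A(n,m)$ be uniform among acyclic digraphs on $[n]$ with $m$ arcs. Let $A(n,p)$ be the binomial digraph $D(n,p)$, in which each of the $n(n-1)$ arcs is present independently with probability $p$, conditioned to be acyclic.

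Most work on these models is enumerative. Exact formulas go back to Robinson \cite{Robinson} and Stanley \cite{Stanley}, and asymptotics in the dense case to Bender, Richmond, Robinson and Wormald \cite{BRRW}. More recently, de Panafieu and Dovgal \cite{dPD} and Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner \cite{DdPRRW} analysed the probability that a sparse random digraph is acyclic. It is bounded below for $p=c/n$ with $c<1$, has order $n^{-1/3}$ in the window $p=n^{-1}+O(n^{-4/3})$, and is exponentially small for $c>1$. Ralaivaosaona \cite{Ral} found the limit laws of the numbers of sources and isolated vertices in $A(n,c/n)$.

These results leave open what happens to the global shape of the digraph at the transition. To our knowledge, even the order of magnitude of the height was unknown in the critical window and for sparse digraphs above it. Here we determine the height to first order on both sides of the window, and its limit law inside.

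\subsection{Definition of the diffusions}
Two processes appear in the answer. Throughout, $B$ is a standard Brownian motion. For $\lambda\in\mathbb R$ and $x>0$, put
\[
s_\lambda(x)=\Prob\big(x+B_t+t^2/2-\lambda t>0\text{ for all }t\ge0\big)>0 .
\]
\begin{definition}
Let $Y^\lambda$ be $B_t+t^2/2-\lambda t$ conditioned to stay positive for all $t>0$. Precisely, its law on $[0,T]$ is that of a Brownian meander $B^+$ of duration $T$, reweighted in proportion to
\begin{equation}\label{eq:meander}
\exp\Big((T-\lambda)B^+_T-\int_0^TB^+_t\,dt\Big)\,s_{\lambda-T}(B^+_T).
\end{equation}
\end{definition}
We will obtain these laws as limits of a single sequence of processes, which shows that they are consistent as $T$ varies.

Next, let $a_1=-2.338\ldots$ be the largest zero of the Airy function, and put
\[
\mu=2^{-1/3}|a_1|,\qquad \psi(x)=\Ai(a_1+2^{1/3}x).
\]
Then $\psi(0)=0$, $\psi>0$ on $(0,\infty)$, and $\frac12\psi''=(x-\mu)\psi$.
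\begin{definition}
The Ferrari--Spohn diffusion \cite{FS} is the solution of $dZ_t=dB_t+(\psi'/\psi)(Z_t)\,dt$ on $(0,\infty)$. It never reaches $0$, and is ergodic with stationary density proportional to $\psi^2$. The stationary mean of $1/Z$ is
\[
\kappa=\frac{2^{1/3}}{\Ai'(a_1)^2}\int_0^\infty\frac{\Ai(a_1+x)^2}{x}\,dx\approx1.05 .
\]
\end{definition}

\subsection{Main results}
We write $H\simp x_n$ if $H/x_n\to1$ in probability.

\begin{theorem}\label{thm:m}
Suppose $\liminf m/n>0$ and $m=o(n^2)$. Let $\lambda_n=(m-n)/n^{2/3}$, and let $H$ be the height of $A(n,m)$.
\begin{itemize}
\item[(a)] If $\lambda_n\to-\infty$, then $H\simp 3\log|\lambda_n|/\log(n/m)$.
\item[(b)] If $\lambda_n\to\lambda\in\mathbb R$, then $n^{-1/3}H\tod\int_0^\infty dt/Y^\lambda_t$, which is almost surely finite.
\item[(c)] If $\lambda_n\to\infty$, and $c=c_n>1$ is defined by $m/n=1+\frac12(c-1/c)$, then
\[
H\simp\kappa\,(c-1)\,c^{-2/3}\,n^{2/3}.
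\]
\end{itemize}
\end{theorem}
In particular $H\simp\kappa(2mn)^{1/3}$ for $n\ll m\ll n^2$.

\begin{theorem}\label{thm:p}
Suppose $\liminf np>0$ and $p\to0$. Let $\lambda_n=n^{1/3}(np-1)$, and let $H$ be the height of $A(n,p)$.
\begin{itemize}
\item[(a)] If $\lambda_n\to-\infty$, then $H\simp3\log|\lambda_n|/\log(1/np)$.
\item[(b)] If $\lambda_n\to\lambda\in\mathbb R$, then $n^{-1/3}H\tod\int_0^\infty dt/Y^\lambda_t$.
\item[(c)] If $\lambda_n\to\infty$, then $H\simp\kappa\,p^{1/3}(n-1/p)$.
\end{itemize}
\end{theorem}

The transitive closure plays the part of the giant component. Let $\alpha(v)$ be the number of \emph{ancestors} of $v$, meaning vertices with a directed path to $v$, including $v$ itself. Put $R=\sum_v\alpha(v)$.

\begin{theorem}\label{thm:closure}
Let $c\in(1,\infty]$ and $\rho=1-1/c$. Consider either $A(n,p)$ with $p\to0$ and $np\to c$, or $A(n,m)$ with $m=o(n^2)$ and $m/n\to1+\frac12(c-1/c)$. Then, in probability,
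\[
n^{-1}\#\{v:\alpha(v)>yn\}\to(\rho-y)_+\quad\text{for each }y>0,\qquad R/n^2\to\rho^2/2 .
\]
\end{theorem}
By contrast, the proofs show that $R=O_\Prob(n^{4/3})$ in cases (a) and (b) above.

\subsection{Exploration processes}
We work mainly with $A(n,p)$, using the notation
\[
q=1-p=e^{-\theta},\quad w=p/q,\quad L=\theta^{-1/3},\quad j=\ce{1/\theta},\quad N=n-1/\theta .
\]
Note that $\theta\sim p$ and $1/\theta=1/p+O(1)$. Case (c) of Theorem \ref{thm:p} is the case $N/L^2\to\infty$. The letter $C$ denotes constants, and $\xi,\xi_1,\xi_2,\dots$ are independent exponential variables of mean $1$.

We explore the digraph by deleting sources one at a time, in the order in which they became sources. The waiting times in this queue have a simple joint law. Let
\[
\cK_n=\{u\in[0,\infty)^n: u_{i+1}\le u_i+1\text{ for }1\le i<n\}.
\]
Let $\Prob^{\rm iid}$ be the law of independent exponentials $u_1,u_2,\dots$ of rate $\theta$, and put
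\[
h_n=\Prob^{\rm iid}(\cK_n),\qquad P_n=\Prob^{\rm iid}(\,\cdot\mid\cK_n).
\]
Given $u\in\cK_n$, set $\ell_i=\max(0,i-1-\fl{u_i})$. Build a digraph on $[n]$ as follows. Whenever $\ell_i\ge1$, insert the arc $\ell_i\to i$, and insert each \emph{optional} arc $k\to i$ with $1\le k<\ell_i$ independently with probability $p$.

\begin{prop}\label{prop:encode}
If $u$ has law $P_n$, then a uniform relabelling of this digraph is distributed as $A(n,p)$. Its height is the number of positive terms of the sequence $n,\ell_n,\ell_{\ell_n},\dots$. Moreover,
\begin{equation}\label{eq:acyclic}
\Prob(D(n,p)\text{ is acyclic})=n!\,q^{\binom n2}h_n .
\end{equation}
\end{prop}

Informally, then, $H\approx\sum_i1/u_i$. Up to boundary terms, $u$ is a centred random walk which is kept non-negative and penalised by $\exp(-\theta\sum u_i)$. This penalty confines it to heights of order $L$, with relaxation time $L^2$. The walk starts high and needs $1/\theta+O(L^2)$ steps to come down, which locates the critical window. Each of the remaining $N$ steps contributes $\kappa/L$ to the height on average.

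\subsection{Discussion}
\subsubsection{Comparison with other models}
A common way to generate an acyclic digraph is to fix an ordering and choose $m$ forward arcs at random. For $m=O(n)$, a first moment bound shows that this gives height $O(\log n)$. So by Theorem \ref{thm:m}(c) it is a poor substitute for the uniform model once $m/n>1$. Part (a) parallels {\L}uczak's formula for the diameter of a subcritical random graph \cite{Luczak}, and the parabolic drift in (b) parallels Aldous's description of the critical one \cite{Aldous}. The exponent $2/3$ in (c) is produced by the conditioning.

\subsubsection{Earlier methods}
Our encoding is a continuous version of a parking function. The link between parking functions and acyclic orientations of random graphs appears in \cite{Iriarte}. The Markov chain of Section \ref{sec:super} is a relative of the chain of layer sizes used for Boltzmann sampling in \cite{GGP}. Ferrari--Spohn limits for area-tilted lattice walks were proved by Ioffe, Shlosman and Velenik \cite{ISV}, and Airy asymptotics for the generating function of acyclic digraphs are in \cite{DdPRRW}. We prove the versions that we need. Section \ref{sec:couple} adapts a coupling which Martin and Yeo \cite{MY} introduced for random forests.

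\subsection{Plan of the paper}
Section \ref{sec:explore} proves Proposition \ref{prop:encode} and some general bounds. Section \ref{sec:critical} proves parts (a) and (b) of Theorem \ref{thm:p}. Section \ref{sec:super} proves part (c), and Theorem \ref{thm:closure} for $A(n,p)$. Two analytic calculations are deferred to Section \ref{sec:calc}. In Section \ref{sec:m} we pass to $A(n,m)$.

\section{The exploration process}\label{sec:explore}
\subsection{Proof of Proposition \ref{prop:encode}}
The probability of a digraph under $A(n,p)$ is proportional to $w^e$, where $e$ is its number of arcs. Put $t_i=i-1-u_i$. Then $u\in\cK_n$ exactly when $t_1\le\dots\le t_n$ and $t_i\le i-1$ for all $i$. On this set $t$ has density $h_n^{-1}q^{\binom n2}\prod_i\theta e^{\theta t_i}$, and $\ell_i=\max(0,\ce{t_i})$.

The measure $\theta e^{\theta t}dt$ gives mass $\nu_0=1$ to $(-\infty,0]$, and mass $\nu_\ell=wq^{1-\ell}$ to $(\ell-1,\ell]$ for $\ell\ge1$. On each of these intervals, replace $t_i$ by an increasing function $y_i\in(0,1]$ of $t_i$, the \emph{mark} of $i$, so that the measure becomes $\nu_\ell\,dy$. A set of $k\ge1$ in-neighbours with largest element $\ell$ then receives weight $\nu_\ell\,p^{k-1}q^{\ell-k}=w^k$, and the empty set receives weight $1$. Hence the marked digraph has density $h_n^{-1}q^{\binom n2}w^e$ on the set where all arcs point forwards and the pairs $(\ell_i,y_i)$ increase lexicographically.

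An acyclic digraph with distinct marks has exactly one vertex ordering with these two properties. Indeed, the next vertex must be a source of the remaining digraph, and must have the smallest pair among those sources; conversely this rule produces increasing pairs. After a uniform relabelling, each acyclic digraph therefore has probability $q^{\binom n2}w^e/(n!h_n)$. This identifies the law and shows that
\begin{equation}\label{eq:weight}
W_n:=\sum_{\text{acyclic digraphs on }[n]}w^e=n!\,q^{-\binom n2}h_n .
\end{equation}
Multiplying by $q^{n(n-1)}$ gives \eqref{eq:acyclic}.

Let $d(i)$ be the number of vertices on a longest path ending at $i$, with $d(0)=0$. Since $\ell_i$ is non-decreasing in $i$, induction shows that $d$ is non-decreasing and $d(i)=1+d(\ell_i)$. So $H=d(n)$ is as claimed.\qed

\subsection{Monotonicity and block estimates}
For integers $0\le a\le b\le n$, let $H(a,b]$ count the terms of $b,\ell_b,\ell_{\ell_b},\dots$ that exceed $a$. It is a non-increasing function of $(u_i)_{a<i\le b}$, and $H=H(0,n]$. For $a\le b\le b'$, the first term of $b',\ell_{b'},\dots$ which is at most $b$ lies in $[\ell_b,b]$. It follows that
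\begin{equation}\label{eq:additive}
H(a,b]+H(b,b']-1\le H(a,b']\le H(a,b]+H(b,b'].
\end{equation}
We also use the following deterministic fact. If $L\to\infty$ and $u_{a+\fl{tL^2}}/L\to z(t)$ uniformly on $[0,T]$, with $z$ continuous and positive, then
\begin{equation}\label{eq:riemann}
L^{-1}H(a,a+\fl{TL^2}]\to\int_0^T\frac{dt}{z(t)} .
\end{equation}
To see this, note that a step $i\to\ell_i$ covers rescaled time $(z+o(1))/L$, over which $1/z$ has integral $(1+o(1))/L$.

\begin{lemma}\label{lem:block}
Under $P_n$, the vector $(u_1,\dots,u_b)$ stochastically dominates $P_b$. Moreover, uniformly in $n$ and $\theta\le1$,
\[
\|H(a,a+k]\|_2\le C(\sqrt k+k/L).
\]
\end{lemma}
\begin{proof}
The sets $\cK_k$ and $\cK_k\cap\{u_1\le x\}$ are closed under coordinatewise maxima and minima. So $\Prob^{\rm iid}$ conditioned on either satisfies the FKG inequality \cite{KR}. Given the other coordinates, the block $(a,a+k]$ has law $P_k$, conditioned on an upper bound $u_a+1\ge1$ for its first coordinate (absent if $a=0$) and a lower bound for its last. Dropping the lower bound, or tightening the upper bound, decreases the block stochastically. This proves the first claim, and shows that every block dominates $P_k^0:=P_k(\,\cdot\mid u_1\le1)$.

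By \eqref{eq:additive} it now suffices to bound the second moment of $H(0,k]$ under $P_k^0$ by $Ck$, for $k\le L^2$. First take $u$ uniform on $\cK_k\cap\{u_1\le1\}$, and join each $i$ to $\ell_i$. The proof of Proposition \ref{prop:encode}, with every $\nu_\ell=1$ and no optional arcs, shows that after relabelling this is a uniform tree on $\{0,\dots,k\}$, rooted at $0$. Its height is $H(0,k]$, and $u_i\le i-\ell_i$ is at most twice its largest generation size. By \cite{ADJ}, the height and the largest generation size both exceed $x$ with probability at most $Ce^{-x^2/Ck}$. Hence $\E H(0,k]^2\le Ck$ and $\E\sum u_i\le Ck^{3/2}$.

The density of $P_k^0$ with respect to this uniform law is proportional to $\exp(-\theta\sum u_i)$. By Jensen's inequality it is at most $\exp(C\theta k^{3/2})\le e^C$.
\end{proof}

\subsection{The reversed process}
Put $U_l=u_{n+1-l}$. Then $H$ is the number of iterates of $1$, under the map $F(l)=l+1+\fl{U_l}$, that lie in $[1,n]$. For $x\ge0$, let $\bP_n^x$ be the law of the walk
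\[
U_0=x,\qquad U_l=U_{l-1}-1+\frac{\xi_l}{\theta(n-l+1)},\qquad 1\le l\le n,
\]
and let $\cN=\{U_1,\dots,U_n\ge0\}$. Under $\bP^x_n$, the variables $U_l+l-x$ are the order statistics of $n$ exponentials of rate $\theta$. Comparing densities gives
\begin{equation}\label{eq:reverse}
\bP_n^x(\,\cdot\cap\cN)=n!\,q^{\binom n2-n(x-1)}\,\Prob^{\rm iid}\big(\,\cdot\cap\cK_n\cap\{u_n\ge x-1\}\big).
\end{equation}
In particular $P_n=\bP_n^1(\,\cdot\mid\cN)$, and $\bP^1_n(\cN)$ is the probability that $D(n,p)$ is acyclic. By the Harris inequality for the $\xi_l$, every increasing event is at least as likely under $P_n$ as under $\bP_n^1$.

\section{The height in and below the critical window}\label{sec:critical}
In this section $c=n\theta$ is bounded above and away from zero. The reversed walk satisfies
\begin{equation}\label{eq:lower}
U_l\ge x+\Big(\frac1c-1\Big)l+\frac{l(l-1)}{2cn}+M_l,\qquad M_l=\sum_{i\le l}\frac1c\Big(1+\frac{i-1}n\Big)(\xi_i-1).
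\end{equation}
The H\'ajek--R\'enyi inequality, for any sum of independent centred variables with bounded variances, gives
\begin{equation}\label{eq:HR}
\Prob\big(|M_l|>\eta l\text{ for some }l\ge l_0\big)\le C/(\eta^2l_0).
\end{equation}
Finally, if $U_l\ge l^2/(5n)$ then $1/l-1/F(l)\ge1/(6n)$. Thus
\begin{equation}\label{eq:tail}
U_l\ge l^2/(5n)\text{ for all }l\in[l_0,n]\quad\Longrightarrow\quad H(0,n+1-l_0]\le1+6n/l_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:p}(b)}
Here $n=L^3+(\lambda+o(1))L^2$. Apply \eqref{eq:lower} and \eqref{eq:HR} with $\eta=T/(10L)$. For large $T$ and $n$, and any $x\ge0$, we get
\begin{equation}\label{eq:parabola}
\bP_n^x\big(U_l\ge l^2/(5n)\text{ for all }l\in[TL^2,n]\big)\ge1-CT^{-3}.
\end{equation}
The event is increasing, so the bound also holds under $P_n$. If $x_n/L\to x>0$, then under $\bP_n^{x_n}$ the process $U_{\fl{tL^2}}/L$ converges to $x+B_t+t^2/2-\lambda t$ on compact intervals, by Donsker's theorem. Together with \eqref{eq:parabola}, this gives
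\begin{equation}\label{eq:survival}
\bP_n^{x_n}(\cN)\to s_\lambda(x).
\end{equation}

\begin{lemma}\label{lem:critical}
Under $P_n$, the process $U_{\fl{tL^2}}/L$ converges in distribution to $Y^\lambda$, uniformly on compact intervals. Moreover $\bP^1_n(\cN)\asymp n^{-1/3}$.
\end{lemma}
\begin{proof}
Let $k=\fl{TL^2}$. Let $V$ be the walk with steps $\xi_l-1$ and $V_0=1$, and let $\tau$ be the first time that it is negative. Then $\Prob(\tau>k)\asymp1/L$ \cite[XII.7]{Feller}. Given $\tau>k$, the rescaled walk converges to a Brownian meander by \cite{Bolthausen}. That theorem concerns centred walks of variance one started at $0$ and conditioned to be positive. By lack of memory of $\xi_1$, our conditioned walk has the same law from time $1$ onwards.

Put $\gamma_l=1-\theta(n-l+1)$, which is $O(1/L)$ for $l\le k$. On the first $k$ steps, the density of $\bP_n^1$ with respect to the law of $V$ is $\prod_l(1-\gamma_l)e^{\gamma_l(V_l-V_{l-1}+1)}$. Sum by parts, and use $\prod_l(1-\gamma_l)e^{\gamma_l}\asymp1$. We find that on these steps $\bP^1_n(\,\cdot\cap\cN)$ has density
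\[
\mathbf 1_{\{\tau>k\}}\exp\Big(\gamma_kV_k-\theta\sum_{l<k}V_l\Big)\,\bP^{V_k}_{n-k}(\cN),
\]
up to a constant factor of order $1$. Now $L\gamma_k\to T-\lambda$, and \eqref{eq:survival} applies with $n-k$ and $\lambda-T$. So this weight converges, jointly with the conditioned walk, to \eqref{eq:meander}.

Both claims follow once the weights are uniformly integrable. For this it suffices that $\E[e^{aV_k/L};\tau>k]=O(1/L)$ for each $a>0$. Let $\sigma$ be the first time that $V$ exceeds $L$. Since $V_\tau\ge-1$, optional stopping gives $\Prob(\sigma<\tau)\le2/L$. The overshoot at $\sigma$ is distributed as $\xi$, so
\[
\E[e^{aV_k/L};\tau>k]\le e^a\,\Prob(\tau>k)+\frac2L\,\E e^{a(L+\xi)/L}\big(\E e^{a(\xi-1)/L}\big)^k=O(1/L).\qedhere
\]
\end{proof}

Now split the reversed time axis at $\delta L^2$ and $TL^2$, using \eqref{eq:additive}. By Lemma \ref{lem:critical} and \eqref{eq:riemann}, the middle part contributes to $H/L$ a term converging to $\int_\delta^Tdt/Y_t^\lambda$. By Lemma \ref{lem:block}, the first part contributes $O(\sqrt\delta)$ in mean. By \eqref{eq:tail} and \eqref{eq:parabola}, the last part contributes $O(1/T)$ with probability $1-O(T^{-3})$.

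These bounds show that $H/L$ is tight, and hence that $\int_0^\infty dt/Y^\lambda_t<\infty$ almost surely. Letting $\delta\to0$ and $T\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:p}(a)}
Write $c=1-\epsilon$, so that $\epsilon^3n\sim|\lambda_n|^3\to\infty$ and $\log(1/c)\asymp\epsilon$. Choose $\omega\to\infty$ with $\omega=o(\log(\epsilon^3n))$, and put
\[
l_0=\ce{\omega/\epsilon^2},\qquad l_1=\fl{\epsilon n/\omega},\qquad\eta=\epsilon\,\omega^{-1/4}.
\]
By \eqref{eq:lower} and \eqref{eq:HR}, with high probability $U_l\ge(1/c-1-\eta)l+l^2/(5n)$ for all $l\ge l_0$. This holds under $\bP_n^1$, and hence under $P_n$.

For an upper bound, take $x=\omega^{1/2}/\epsilon$. By the FKG inequality and \eqref{eq:reverse}, $P_n$ is dominated by $\bP_n^x(\,\cdot\mid\cN)$. The walk with steps $\xi/c-1$ has drift at least $\epsilon$, so its minimum is $O_\Prob(1/\epsilon)$, by \eqref{eq:HR} and Kolmogorov's inequality. Hence $\bP_n^x(\cN)\to1$, and the conditioning can be ignored. For $l\le l_1$ the increments of $U$ have mean $1/c-1+O(\epsilon/\omega)$ and bounded variance, and $x=o(\epsilon l_0)$. Using \eqref{eq:HR} again, we conclude that under $P_n$, with high probability,
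\[
F(l)/l=1/c+o(\epsilon)\quad\text{uniformly for }l_0\le l\le l_1 .
\]
This range therefore contributes $(1+o(1))\log(l_1/l_0)/\log(1/c)$ to $H$, and $\log(l_1/l_0)\sim\log(\epsilon^3n)$. The indices below $l_0$ contribute $O_\Prob(\sqrt\omega/\epsilon)$, by Lemma \ref{lem:block}. Those above $l_1$ contribute $O(\omega/\epsilon)$, by \eqref{eq:tail}. Both are negligible.\qed

\section{The height above the critical window}\label{sec:super}
\subsection{The deformed exponential}
Let $\phi(z)=\sum_{k\ge0}q^{\binom k2}(-z)^k/k!$, so that $\phi'(z)=-\phi(qz)$. It is known \cite{MFB} that $\phi$ is entire of order zero, with simple positive zeros $z_0<z_1<\cdots$. Thus $\phi(z)=\prod_i(1-z/z_i)$. For $x\in[0,\infty]$ we have
\begin{equation}\label{eq:gf}
\sum_{t\ge0}z^t\,\Prob^{\rm iid}\big(\cK_t\cap\{u_1\le x+1\}\big)=\frac{\phi(zq^{x+1})}{\phi(z)},
\end{equation}
where the term $t=0$ is $1$. Indeed both sides solve $G(x)=1+z\int_0^{x+1}\theta e^{-\theta v}G(v)\,dv$, which has a unique solution in formal power series. The case $x=\infty$ is the formula $\sum h_nz^n=1/\phi(z)$ of Robinson and Stanley.

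Let $X=\sum_{i\ge1}X_i$, where the $X_i$ are independent and $\Prob(X_i\ge k)=(z_0/z_i)^k$ for $k\ge0$. Sums of this kind are familiar from the theory of skip-free chains \cite{Fill}. Put
\[
f(x)=\phi(z_0q^{x+1}),\qquad \pi_t=\sum_{i\ge0}(z_0/z_i)^t .
\]
Since $\prod_{i\ge1}(1-z_0/z_i)=-z_0\phi'(z_0)=z_0f(0)$, expanding $1/\phi$ gives
\begin{equation}\label{eq:hX}
z_0^nh_n=\frac{\Prob(X\le n)}{z_0f(0)} .
\end{equation}
The sequence $(h_n)$ is log-concave, being a convolution of geometric sequences.

We prove the next lemma in Section \ref{sec:airy}.
\begin{lemma}\label{lem:airy}
As $\theta\to0$, we have $\tau_\theta:=L^2\log(e\theta z_0)\to\mu$ and $\E(X-1/\theta)^2=O(L^4)$. There are constants $C_\theta$ with $\log C_\theta=1/(2\theta)+\tau_\theta L+O(\log L)$ such that
\[
\psi_\theta(x):=C_\theta e^{-Lx}\phi(z_0e^{-x/L^2})\to\psi(x)\quad\text{locally uniformly on }\mathbb C .
\]
\end{lemma}
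We record three consequences. First, $f(x)$ is a constant multiple of $e^x\psi_\theta((x+1)/L)$. Second, $\psi_\theta(0)=0$, and $\psi_\theta$ is log-concave on $(0,\infty)$ by the product formula. Since $\psi$ decays faster than exponentially, it follows for small $\theta$ that
\begin{equation}\label{eq:psibounds}
\psi_\theta(x)\le C\min(x,e^{-x})\quad(x\ge0),\qquad\psi_\theta(1/L)\asymp1/L .
\end{equation}
Third, $\pi_t$ is decreasing and $\sum_{t\ge1}t(\pi_t-1)=\Var X$, so that
\begin{equation}\label{eq:pi}
1\le\pi_t\le1+CL^4/t^2 .
\end{equation}

\subsection{Removing the conditioning}
The function $f$ increases from $f(-1)=0$ to $f(\infty)=1$. Let $Q_x$ be the law of the Markov chain $(u_i)$ started at $u_0=x\in[0,\infty]$, with transitions
\begin{equation}\label{eq:kernel}
Q_x(u_1\le v)=f(v-1)/f(x),\qquad0\le v\le x+1 .
\end{equation}
This chain is stochastically monotone, and its transition density is $z_0\theta e^{-\theta v}f(v)/f(x)$. Write $Q=Q_\infty$.

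\begin{lemma}\label{lem:density}
For $k\le n$, the law of $(u_1,\dots,u_k)$ under $P_n$ has density at most $\pi_{n+1-k}/\Prob(X\le n)$ with respect to its law under $Q$.
\end{lemma}
\begin{proof}
Under $Q_x$, the vector $(u_1,\dots,u_t)$ has density $z_0^tf(u_t)/f(x)$ with respect to $\Prob^{\rm iid}$ on $\cK_t\cap\{u_1\le x+1\}$. Given this vector, $u_{t+1}\le1$ has probability $f(0)/f(u_t)$. It follows that $P_n=Q(\,\cdot\mid u_{n+1}\le1)$, and by \eqref{eq:hX} the conditioning event has probability $\Prob(X\le n)/z_0$.

For $x=0$, the right side of \eqref{eq:gf} is $-\phi'(z)/\phi(z)=\sum_i1/(z_i-z)$. So $Q_0(u_{t+1}\le1)=\pi_{t+1}/z_0$. By monotonicity, $Q(u_{n+1}\le1\mid u_1,\dots,u_k)\le\pi_{n+1-k}/z_0$, as required.
\end{proof}

Suppose $N/L^2\to\infty$, so that $\Prob(X\le n)\to1$. By \eqref{eq:pi}, the density is bounded if $n-k\ge L^2$. If $(n-k)/L^2\to\infty$ it is at most $1+o(1)$, and then the two laws are at total variation distance $o(1)$.

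\subsection{Convergence and tightness}
Let $V'$ be the walk with steps $1-\xi_i$ started at $x<\infty$. Rewriting the transition density shows that, on the first $t$ steps, $Q_x$ has density
\begin{equation}\label{eq:FK}
\mathbf 1_{\{V'_1,\dots,V'_t\ge0\}}\exp\Big(\frac{\tau_\theta t}{L^2}-\theta\sum_{i=1}^tV'_i\Big)\frac{\psi_\theta((V'_t+1)/L)}{\psi_\theta((x+1)/L)}
\end{equation}
with respect to the law of $V'$.

\begin{lemma}\label{lem:FS}
Let $\theta\to0$.
\begin{itemize}
\item[(i)] For $y>0$, under $Q_{yL}$ the process $u_{\fl{tL^2}}/L$ converges in distribution to $Z$ started at $y$, uniformly on compact intervals.
\item[(ii)] For each $\eta>0$ there is $K$ such that, for small $\theta$ and all $k\ge j$, we have $Q(L/K\le u_k\le KL)\ge1-\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $t=\fl{TL^2}$ the weights \eqref{eq:FK} are bounded, by \eqref{eq:psibounds}. By Donsker's theorem the limit is Brownian motion started at $y$, weighted by
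\[
\mathbf 1_{\{\min_{[0,T]}B>0\}}\exp\Big(\mu T-\int_0^TB_t\,dt\Big)\frac{\psi(B_T)}{\psi(y)} .
\]
Since $\frac12\psi''=(x-\mu)\psi$, It\^o's formula and Girsanov's theorem identify this as $Z$.

(ii) A monotone chain started at its largest state decreases stochastically. So for the upper bound it is enough to take $k=j$. By \eqref{eq:reverse}, the density of $u_j$ at $x$ is proportional to $e^{-j\theta x}f(x)\bP^x_{j-1}(\cN)$, and hence to
\[
e^{-(j\theta-1)x}\,\psi_\theta((x+1)/L)\,\bP^x_{j-1}(\cN).
\]
Here $0\le j\theta-1<\theta$. This expression is at most $Ce^{-x/L}$ by \eqref{eq:psibounds}, and is bounded below on $[L,2L]$ by \eqref{eq:survival}. Thus $Q(u_j>KL)\le Ce^{-K}$.

For the lower bound take $t=\fl{L^2}$. By monotonicity, $Q(u_k\le\delta L)\le Q_0(u_t\le\delta L)$. The walk $V'$ started at $0$ stays non-negative for $t$ steps with probability $O(1/L)$. On $\{V'_t\le\delta L\}$ the weight \eqref{eq:FK} is at most $C(\delta L+1)$, by \eqref{eq:psibounds}. So $Q_0(u_t\le\delta L)\le C(\delta+1/L)$.
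\end{proof}

\subsection{Proof of Theorem \ref{thm:p}(c)}
Fix $\eta>0$ and take $K$ from Lemma \ref{lem:FS}(ii). By the ergodic theorem there is $T\ge1$ such that, from both starting points $1/K$ and $K$,
\[
\Prob\Big(\Big|\frac1T\int_0^T\frac{dt}{Z_t}-\kappa\Big|\ge\frac\eta2\Big)<\eta .
\]
Put $t=\fl{TL^2}$ and $\Delta_a=H(a,a+t]/(TL)-\kappa$. On the event $u_a\in[L/K,KL]$, the chain after time $a$ can be sandwiched between chains started at $L/K$ and $KL$. Lemma \ref{lem:FS} and \eqref{eq:riemann} then give $Q(|\Delta_a|>\eta)\le3\eta$ for small $\theta$, uniformly in $a\ge j$.

If also $a+t\le n-L^2$, Lemma \ref{lem:density} gives $P_n(|\Delta_a|>\eta)\le C\eta$. Under $P_n$ we have $\|\Delta_a\|_2\le C$ by Lemma \ref{lem:block}. These constants do not depend on $\eta$ or $T$. By Cauchy--Schwarz, $\E|\Delta_a|\le\eta+C\sqrt\eta$.

Cut $(j,n-L^2]$ into $(1+o(1))N/t$ blocks of length $t$ and a shorter remainder. The remainder and the last $L^2$ indices contribute $O(TL)=o(N/L)$ in mean, by Lemma \ref{lem:block}. The errors in \eqref{eq:additive} total $O(N/t)=o(N/L)$. Therefore
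\[
\limsup\,\E\Big|\frac LN H(j,n]-\kappa\Big|\le\eta+C\sqrt\eta .
\]
Finally, $H(0,j]$ is stochastically dominated by the height of $A(j,p)$, by Lemma \ref{lem:block}. That height is $O_\Prob(L)=o_\Prob(N/L)$, by part (b). Since $\eta$ was arbitrary, $H\simp\kappa N/L$.\qed

\subsection{Ancestors}
\begin{lemma}\label{lem:ancestors}
In $A(n,p)$, for $1\le k\le n$,
\[
\E\,\#\{v:\alpha(v)=k\}=\pi_k\,\frac{\Prob(X\le n-k)}{\Prob(X\le n)} .
\]
\end{lemma}
\begin{proof}
Let $I_k$ be the sum of $w^e$ over acyclic digraphs on $[k]$ with a unique sink, and put $\iota_k=I_kq^{\binom k2}/k!$. The ancestors of a vertex span such a digraph, and receive no arcs from the other vertices. The other vertices span an arbitrary acyclic digraph, and the arcs towards them are unrestricted. By \eqref{eq:weight}, the expectation is
\[
\binom nk I_k\,q^{-k(n-k)}\frac{W_{n-k}}{W_n}=\frac{\iota_kh_{n-k}}{h_n}.
\]
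Summing over $k$ gives $nh_n=\sum_k\iota_kh_{n-k}$. Hence $\sum_k\iota_kz^k=-z\phi'(z)/\phi(z)$, that is, $\iota_k=\sum_iz_i^{-k}$. Now apply \eqref{eq:hX}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure} for $A(n,p)$]
Let $S_y=\#\{v:\alpha(v)>yn\}$. By Lemmas \ref{lem:airy} and \ref{lem:ancestors} and \eqref{eq:pi},
\[
\E S_y=(1+o(1))\,\E(n-\fl{yn}-X)_+=(\rho-y)_+\,n+o(n).
\]
This settles the case $y\ge\rho$. For $y<\rho$, put $n'=j+\fl{yn}$ and $n''=n'-\ce{L\sqrt n}$. The same calculation shows that $A(n',p)$ has $o(n)$ vertices with more than $yn$ ancestors, in expectation.

Since $L^2\ll L\sqrt n\ll n$, Lemma \ref{lem:density} shows that the laws of $(u_1,\dots,u_{n''})$ under $P_n$ and $P_{n'}$ are at total variation distance $o(1)$. The digraph on $[n'']$ is built from these coordinates in the same way in both models, and it contains all ancestors of its vertices. Hence, under $P_n$,
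\[
S_y\le n-n''+o_\Prob(n)=(\rho-y)n+o_\Prob(n).
\]
As $S_y/n$ is bounded and has limiting mean $\rho-y$, it converges to $\rho-y$ in probability. The claim about $R$ follows from $R/n^2=\int_0^1(S_y/n)\,dy$.
\end{proof}

\section{Analytic calculations}\label{sec:calc}
\subsection{Proof of Lemma \ref{lem:airy}}\label{sec:airy}
Since $q^{k^2/2}$ is the characteristic function of a Gaussian variable of variance $\theta$,
\[
\phi(z)=\frac1{\sqrt{2\pi\theta}}\int_{\mathbb R}\exp\Big(-\frac{y^2}{2\theta}-ze^{\theta/2}e^{iy}\Big)dy .
\]
Take $z=z(\tau)=e^{\tau/L^2}/(e\theta)$, with $\tau$ in a compact subset of $\mathbb C$, and put $\omega=e^{\tau/L^2+\theta/2}$. Move the contour to $iy=1+v/L$, where $v=-1+ix$ and $x\in\mathbb R$. Locally uniformly in $x$, the exponent is
\[
g(x)=L^3\Big(\tfrac12(1+v/L)^2-\omega e^{v/L}\Big)=-\frac{L^3}2-\tau L-\frac12-\frac{v^3}6-\tau v+o(1).
\]
Using $1-\cos s\le s^2/2$, we also have, for all $x$,
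\[
\operatorname{Re}\big(g(x)-g(0)\big)\le-\frac{Lx^2}2(1-e^{-1/L})+L^2|\omega-1||x|\le-\frac{x^2}4+C|x| .
\]
The standard contour integral for $\Ai$ gives $\int e^{-v^3/6-\tau v}dx=2^{4/3}\pi\Ai(-2^{1/3}\tau)$. So by dominated convergence, locally uniformly in $\tau$,
\begin{equation}\label{eq:saddle}
\frac{L\sqrt{2\pi\theta}}{2^{4/3}\pi}\,e^{L^3/2+\tau L+1/2}\,\phi(z(\tau))\to\Ai(-2^{1/3}\tau).
\end{equation}

By log-concavity, $h_n/h_{n-1}$ decreases to $1/z_0$. The probability \eqref{eq:acyclic} is non-increasing in $n$, so $h_j/h_{j-1}\le q^{1-j}/j\le e\theta$. Thus $\tau_\theta\ge0$. Now $\tau_\theta$ is the smallest real zero of the left side of \eqref{eq:saddle}, and $\mu$ is the smallest zero of the right side. Hurwitz's theorem gives $\tau_\theta\to\mu$. Substituting $\tau=\tau_\theta-x$ yields the claims about $\psi_\theta$ and $C_\theta$.

Finally, $\E s^X$ is proportional to $(1-s)/\phi(z_0s)$ for $|s|<z_1/z_0$. By Hurwitz's theorem again, there is a fixed disc about $0$ in which $\psi_\theta$ has no other zero. Uniformly on a smaller disc,
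\[
\E e^{-x(X-L^3)/L^2}=\frac{L^2(1-e^{-x/L^2})\,\psi_\theta'(0)}{\psi_\theta(x)}\to\frac{x\psi'(0)}{\psi(x)} .
\]
The second derivatives at $0$ therefore converge, so $\E(X-L^3)^2=O(L^4)$.\qed

\subsection{The number of arcs}
Let $e(A)$ be the number of arcs of $A(n,p)$. Its mean $\bar m(\theta)$ is continuous and strictly increasing in $\theta$, with range $(0,\binom n2)$.

\begin{lemma}\label{lem:arcs}
We always have $\Var e(A)\le\bar m$. If $\theta\to0$ and $N/L^2\to\infty$, then with $c=n\theta$,
\[
\bar m-n\sim\tfrac12n(c-1/c).
\]
\end{lemma}
\begin{proof}
Rescaling the coordinates by $\theta$ gives
\[
h_n=\int_{[0,\infty)^n}e^{-\sum y_i}\,\mathbf 1\{y_{i+1}\le y_i+\theta\text{ for all }i<n\}\,dy .
\]
The integrand is log-concave in $(y,\theta)$, and marginals of log-concave functions are log-concave \cite{Prekopa}. So $\log h_n$ is concave in $\theta$, and by \eqref{eq:weight} so is $\Gamma=\log W_n$. Since $w\,\partial_w=p\,\partial_\theta$, we get
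\[
\bar m=p\Gamma',\qquad\Var e(A)=q\bar m+p^2\Gamma''\le\bar m .
\]
For the second claim, \eqref{eq:hX}, \eqref{eq:psibounds} and Lemma \ref{lem:airy} give
\begin{equation}\label{eq:logh}
\log h_n=n\log(e\theta)+\frac1{2\theta}+O(N/L^2+\log L).
\end{equation}
The main term has second derivative $-N/\theta^2$. Fix $\delta\in(0,1/4)$ and put $\eta=\delta\theta N/n$. As the parameter ranges over $[\theta-\eta,\theta+\eta]$, the value of $N$ changes by a factor at most $2$, so \eqref{eq:logh} applies throughout. By concavity, $\partial_\theta\log h_n$ lies between the difference quotients on the two sides of $\theta$. Thus
\[
\partial_\theta\log h_n-\frac n\theta+\frac1{2\theta^2}
=O\Big(\frac{\eta N}{\theta^2}+\frac{N/L^2+\log L}{\eta}\Big)
=nN\cdot O\Big(\delta+\frac L{\delta N}+\frac{L^3\log L}{\delta N^2}\Big).
\]
As $\delta$ is arbitrary, this is $o(nN)$. Substituting in $\bar m=p\big(\binom n2+\partial_\theta\log h_n\big)$ gives $\bar m=n+\frac12n(c-1/c)+o(cN)$. Since $n(c-1/c)=(c+1)N$, the lemma follows.
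\end{proof}

\section{Passing from $A(n,p)$ to $A(n,m)$}\label{sec:m}
Conditioned on having $m$ arcs, $A(n,p)$ is $A(n,m)$. We do not know whether either family is stochastically increasing in its parameter, so the transfer needs an argument. Above the window we compare the two models given the exploration. Elsewhere we add random arcs.

\subsection{Above the window}
Let $m$ and $c$ be as in Theorem \ref{thm:m}(c), and choose $\theta$ with $\bar m(\theta)=m$. Apply Lemma \ref{lem:arcs} at the two parameters $\theta_\pm$ given by $n\theta_\pm-1=(1\pm\delta)(c-1)$. The function $x-1/x$ has derivative at least $1$, and $c-1/c\le2(c-1)$. Hence $\bar m(\theta_-)<m<\bar m(\theta_+)$ for large $n$. As $\delta$ is arbitrary,
\begin{equation}\label{eq:match}
n\theta-1\sim c-1,\qquad N/L\sim(c-1)c^{-2/3}n^{2/3}.
\end{equation}

\begin{lemma}\label{lem:transfer}
With these parameters, an increasing or decreasing property of digraphs whose probability tends to $0$ in $A(n,p)$ also has probability tending to $0$ in $A(n,m)$.
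\end{lemma}
\begin{proof}
Given $u$, we have $e(A)=J+\Bin(S,p)$, where $J$ is the number of non-sources and $S$ is the number of optional arcs. Put $k=m-J$ and $r(u)=\Prob(\Bin(S,p)=k)$.

There is $\gamma>0$ with $P_n(k<\gamma m)=o(m^{-1/2})$. Indeed, if $m\ge2n$ then $k\ge m/2$ always. Otherwise $np$ is bounded by \eqref{eq:match}, and $k$ is at least the number of sources. By the Harris inequality, this number dominates its law $\Bin(n,q^{n-1})$ in $D(n,p)$, and Chernoff's bound applies.

When $k\ge\gamma m$ we have $r(u)\le Cm^{-1/2}$. This follows from the bound on the mode of a binomial law if $pS\ge k/2$, and from Chebyshev's inequality otherwise. Let
\[
\mathcal G_K=\{k\ge\gamma m,\ |k-pS|\le K\sqrt m\}.
\]
The variable $J+pS$ has mean $m$, and variance at most $m$ by Lemma \ref{lem:arcs}. So $P_n(\mathcal G_K^c)\le K^{-2}+o(1)$. On $\mathcal G_K$, the de Moivre--Laplace theorem shows that $\sqrt m\,r(u)$, $\Prob(\Bin(S,p)\ge k)$ and $\Prob(\Bin(S,p)\le k)$ all exceed some $\gamma_K>0$. Taking $K=2$ shows that $\Prob(e(A)=m)\ge m^{-1/2}/C$.

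Consequently, conditioning on $e(A)=m$ multiplies the law of $u$ by at most $C$ on $\{k\ge\gamma m\}$, and leaves mass $o(1)$ on the complement. Given $u$, the probability of a monotone property $\mathcal A$ is monotone in the number of optional arcs present. So on $\mathcal G_K$,
\[
\Prob(\mathcal A\mid u)\ge\gamma_K\,\Prob(\mathcal A\mid u,\,e(A)=m).
\]
Altogether, $\Prob(\mathcal A\mid e(A)=m)\le C\,\Prob(\mathcal A)/\gamma_K+CK^{-2}+o(1)$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

The quantities $H$, $S_y$ and $R$ all increase when arcs are added. So Lemma \ref{lem:transfer} and \eqref{eq:match} give Theorem \ref{thm:m}(c), and Theorem \ref{thm:closure} for $A(n,m)$.

\subsection{In and below the window}\label{sec:couple}
The following is a directed version of the almost monotone coupling of forests in \cite[Section 6]{MY}.

\begin{lemma}\label{lem:sandwich}
Suppose $\liminf m/n>0$ and $m\le n+O(n^{2/3})$. Define $p^\pm$ by $n^2p^\pm=m\pm n^{3/5}$. There is a coupling in which $A(n,p^-)\subseteq A(n,m)\subseteq A(n,p^+)$ with high probability.
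\end{lemma}
\begin{proof}
By Lemma \ref{lem:critical} and monotonicity in $p$, the digraphs $D(n,p^\pm)$ are acyclic with probability at least $n^{-1/3}/C$. Let $m^\pm$ be the numbers of arcs of independent copies of $A(n,p^\pm)$. Chernoff's bound shows that $m^-<m<m^+\le m^-+3n^{3/5}$ with high probability.

We claim that $\E R=O(n^{4/3})$ for either value of $p$. The ratio $\Prob(X\le n-k)/\Prob(X\le n)$ is at most $1$, and is non-decreasing in $n$ by log-concavity. By Lemma \ref{lem:airy} we can choose $n'=j+O(L^2)$ with $n'\ge n$ and $\Prob(X\le n')\ge1/2$. Then Lemma \ref{lem:ancestors} gives
\[
\E R\le\sum_kk(\pi_k-1)+2\sum_kk\,\Prob(X\le n'-k)\le\Var X+2\,\E(n'-X)^2=O(L^4),
\]
which proves the claim.

Start with $A(n,p^-)$ and add $K=\ce{3n^{3/5}}$ arcs one at a time, chosen independently and uniformly from $[n]^2$. Say that the construction fails if it creates a loop, a repeated arc or a cycle. A repeat has probability $O(K/n)$. A loop or cycle using $r$ new arcs joins them by $r$ old paths, possibly of length zero. Given $A(n,p^-)$, the probability of this is at most $(KR/n^2)^r$. Since $KR/n^2=O_\Prob(n^{-1/15})$, the probability of failure tends to $0$.

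Condition on $m^-$ and on no failure in the first $k$ additions. The result is then uniform among acyclic digraphs with $m^-+k$ arcs, because each of them arises from the same number $(m^-+k)!/m^-!$ of histories. So the digraphs with $m$ and $m^+$ arcs in this increasing sequence are within total variation distance $o(1)$ of $A(n,m)$ and $A(n,p^+)$. Modifying them on an event of probability $o(1)$ gives the coupling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}(a) and (b)]
We have $n^{1/3}(np^\pm-1)=\lambda_n+o(1)$, and in case (a) also $\log(1/np^\pm)\sim\log(n/m)$. By Theorem \ref{thm:p}, the heights of $A(n,p^-)$ and $A(n,p^+)$ both have the stated asymptotics. By Lemma \ref{lem:sandwich}, the height of $A(n,m)$ lies between them with high probability.
\end{proof}

\end{document}
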